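\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\e{\varepsilon}
\def\ee{\mathrm{e}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\one{\mathbf{1}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\cov}{cov}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A Kahn--Kalai Theorem for the Number of Random Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cF$ be any family of subsets of a finite set $X$, and color the elements of $X$ independently and uniformly with $q$ colors. We show that the number of colors needed to make some member of $\cF$ rainbow is at most $O(\log^9|X|)$ times the first moment lower bound, and that a logarithmic loss is unavoidable. We also determine this number up to an absolute constant factor, for every $\cF$. Finally, if $\cF$ is a $\kappa$-spread family of $n$-sets and $\kappa$ exceeds an absolute constant, then $(1+\ee^{-c\kappa})n$ colors suffice a.a.s. The theorem of Frieze and P\'erez-Gim\'enez on rainbow Hamilton cycles in random geometric graphs follows as a special case.
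\end{abstract}

\section{Introduction}
A set of colored objects is {\em rainbow} if its colors are all different. Suppose that a graph contains some structure, say a Hamilton cycle, and that its edges are colored at random. How many colors are needed before a rainbow copy of the structure is likely to exist? This question has mostly been studied for one graph model at a time. In this paper we treat an arbitrary structure in an arbitrary host.

For Hamilton cycles in the Erd\H{o}s--R\'enyi random graph, Cooper and Frieze~\cite{CF} proved that $O(n\log n)$ edges and $O(n)$ colors suffice {\em asymptotically almost surely} (a.a.s.). Frieze and Loh~\cite{FL} reduced the number of colors to $n+o(n)$, and Ferber and Krivelevich~\cite{FK} did so at the exact threshold for Hamiltonicity. For the random geometric graph at the moment its minimum degree becomes two, Bal, Bennett, P\'erez-Gim\'enez and Pra{\l}at~\cite{BBPP} used $O(n)$ colors, and Frieze and P\'erez-Gim\'enez~\cite{FP} improved this to $n+o(n)$. Aigner-Horev, Hefetz, Person and Trushkin~\cite{AHPT1,AHPT2} recently treated pseudorandom graphs.

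Let $X$ be a finite set and let $\cF$ be a nonempty family of subsets of $X$, each of size at least two. In the examples above, $X$ is the edge set of the host and $\cF$ is its set of Hamilton cycles. Color the elements of $X$ independently and uniformly from $[q]$, and let $R_q=R_q(\cF)$ be the probability that some member of $\cF$ is rainbow. The {\em palette threshold} is
\[
q_c(\cF)=\max\{q:\ R_q\le 1/2\}.
\]
Two general upper bounds are known for families of $n$-sets. The first comes from a coupling of McDiarmid~\cite{McD}: $R_q$ is at least the probability that some member survives when each element is deleted with probability $(n-1)/q$ (see~\cite{FK,AHPT1}). For the second, call $\cF$ {\em $\kappa$-spread} if there is a random member $A$ of $\cF$ with
\begin{equation}\label{spread}
\Pr(S\subseteq A)\le\kappa^{-|S|}\qquad\text{for all }S\subseteq X.
\end{equation}
Building on~\cite{FKNP} and on work of Bell, Frieze and Marbach~\cite{BFM}, Han and Yuan~\cite[Theorem~3]{HY} proved that $R_q=1-o(1)$ if the members have size at most $n$, $q\ge n$ and $\kappa\ge C\log n$.

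Both bounds need the family to withstand random deletions, and this can be far too much to ask. If $\cF$ consists of the transversals of $n$ disjoint pairs, then the problem is that of cuckoo hashing and $q_c\sim2n$. The first bound gives only $O(n^{3/2})$, and the second does not apply.

The natural lower bound comes from the first moment. Let $\rho_q(s)=\prod_{i=0}^{s-1}(1-i/q)$ be the probability that a given $s$-set is rainbow. A family $\cG$ {\em covers} $\cF$ if every member of $\cF$ contains a member of $\cG$. Put
\[
q_E(\cF)=\max\Big\{q:\ \sum_{S\in\cG}\rho_q(|S|)\le 1/2\text{ for some cover $\cG$ of $\cF$}\Big\}.
\]
The union bound gives $q_E\le q_c$. Our main result says that the first moment is always nearly right.

\begin{theorem}\label{th1}
There is an absolute constant $C$ such that, for every $X$ and $\cF$,
\[
q_E(\cF)\le q_c(\cF)\le C\,q_E(\cF)\log^9|X|.
\]
\end{theorem}

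This is the analogue, for the number of colors, of the conjecture of Kahn and Kalai~\cite{KK} on the density of a random subset, which was proved by Park and Pham~\cite{PP}. We derive it from a formula for the order of $q_c$. Give each $e\in X$ an independent uniform {\em label} $U_e\in[0,1]$, let $X_\delta=\{e:U_e\le\delta\}$, and define
\[
L=\min_{A\in\cF}\ \max_{0<\delta\le1}\frac{|A\cap X_\delta|}{\delta^2},
\qquad
\Lambda(\cF)=\min\{\lambda:\ \Pr(L\le\lambda)\ge1/2\}.
\]
Thus $L\le\lambda$ means that, in some member, the $j$th smallest label is at least $\sqrt{j/\lambda}$ for all $j$.

\begin{theorem}\label{th2}
For every $\eta>0$ there is $C_\eta$ such that, for every $X$ and $\cF$, we have $R_q\ge1-\eta$ if $q\ge C_\eta\Lambda(\cF)$, and $R_q\le\eta$ if $q\le\Lambda(\cF)/C_\eta$. In particular, $q_c(\cF)=\Theta(\Lambda(\cF))$ with absolute constants.
\end{theorem}

For spread families the same method gives an asymptotically optimal number of colors, with no logarithm in the hypothesis.

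\begin{theorem}\label{th3}
There are absolute constants $c,\kappa_0>0$ with the following property. Let $\cF$ be $\kappa$-spread, where $\kappa\ge\kappa_0$, and let its members have size at most $n$. If $q\ge\lfloor(1+\ee^{-c\kappa})n\rfloor$, then $R_q=1-o(1)$ as $n\to\infty$. When $\kappa\le\log n$, it is enough that~\eqref{spread} hold for the sets $S$ disjoint from a fixed set $X_0$ with $|X_0|\le n^{1/20}$.
\end{theorem}

So $n+o(n)$ colors suffice whenever $\kappa\to\infty$, however slowly. Also, a family is $1/(2p)$-spread if $X_p$ contains a member with probability at least $1/2$. For small $p$, this replaces the surplus of about $pn$ colors in the coupling bound by $\ee^{-c/(2p)}n$. As an illustration, we recover the theorem of~\cite{FP} with an explicit surplus.

\begin{corollary}\label{cor}
Fix $d\ge2$ and an $\ell_p$-norm with $1<p\le\infty$. Let $G$ be the random geometric graph on $n$ uniform points of $[0,1]^d$, at the least radius that gives minimum degree two. There is a constant $c>0$ such that, with $q\ge n+n\exp(-c\log^{1/3}n)$ random colors, $G$ has a rainbow Hamilton cycle a.a.s.
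\end{corollary}

\paragraph{Proof sketch.}
Call an element or a color {\em frozen} if every solution uses it. A repeated color does harm only when a frozen element receives a frozen color, so the harm is quadratic in the number of frozen objects. Frozen objects cannot avoid small labels, so a budget for small labels limits their number. In Section~\ref{sec:labels} we pass continuously between labels and colors, and pay for each step by raising the budgets. This proves Theorem~\ref{th2}. The upper bound compares pivotal probabilities in the manner of Aizenman and Grimmett~\cite{AG}. The lower bound is in the spirit of the interpolation method for random constraint problems~\cite{FrL,BGT}.

In Section~\ref{sec:cover} we assume that $\Lambda$ is large and build a cover. Given $A\in\cF$, a procedure ({\tt Cover}) repeatedly finds a subset of $A$ that has a short description, and exempts it from the labels. To keep the label problem hard, it then lowers the labels of a few elements outside $A$. The problem is trivial once all of $A$ is exempt, and this forces the procedure to find a large subset. The encoding resembles the fingerprints of Kleitman and Winston~\cite{KW}. Section~\ref{sec:spread} proves Theorem~\ref{th3} and Corollary~\ref{cor}.

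\paragraph{Note about sharpness.}
Theorem~\ref{th1} is false without a logarithm. For $1\le i\le m$ take a pair of blocks, each of size $k_i=\lceil\sqrt{m/i}\,\rceil$, with all $2m$ blocks disjoint. A member of $\cF$ is the union of one block from each pair, so $|X|\le6m$. If a subset $S$ of a member meets $j$ blocks, then it lies in a fraction $2^{-j}$ of the members, and $|S|\le3\sqrt{mj}$. For $q\ge18m$ this gives $\rho_q(|S|)\ge\ee^{-|S|^2/q}\ge2^{-j}$, and hence $q_E<18m$. Now let $\delta=2/\sqrt{m\log m}$, with $m$ large. The set $X_\delta$ meets both blocks of some pair with probability at least $1-\exp(-\sum_ik_i^2\delta^2/4)>1/2$. So $\Lambda\ge\delta^{-2}$, and $q_c=\Omega(m\log m)$ by Theorem~\ref{th2}.

Theorem~\ref{th3} is best possible apart from the value of $c$. Take the transversals of $n$ disjoint $\kappa$-sets, with $\kappa$ fixed and $q=\lfloor(1+\ee^{-2\kappa})n\rfloor$. Then a.a.s.\ fewer than $n$ colors appear on $X$.

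\paragraph{Further remarks and open problems.}
We have not optimized the exponent $9$, and we do not know its correct value. We expect that the size of the ground set is irrelevant.
\begin{conjecture}
If all members of $\cF$ have size at most $n$, then $q_c(\cF)=O(q_E(\cF)\log^Cn)$ for an absolute constant $C$.
\end{conjecture}
We also expect missing colors to be the main obstruction for spread families.
\begin{conjecture}
Theorem~\ref{th3} holds for every fixed $c<1$, with $\kappa_0$ depending on $c$.
\end{conjecture}
The conjectures of~\cite{FP} on hitting times with exactly $n$ colors are not addressed here.

\section{Notation and preliminary lemmas}\label{sec:prelim}
Logarithms are natural unless a base is shown. The letter $C$ denotes an absolute constant that may change from line to line. Inequalities between vectors are coordinatewise, and $\one_S$ is the indicator vector of $S$. We write $\KL$ for relative entropy, and use the standard inequality
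\begin{equation}\label{DV}
\E_QY\le\KL(Q\|P)+\log\E_P\,\ee^{Y}.
\end{equation}
Taking $Y=\one_{\cE}\log(1/P(\cE))$ gives
\begin{equation}\label{transfer}
Q(\cE)\ge1/2\quad\Longrightarrow\quad P(\cE)\ge\exp(-2\KL(Q\|P)-2).
\end{equation}

We first show that $L$ is usually within a constant factor of its median $\Lambda=\Lambda(\cF)$.

\begin{lemma}\label{tight}
For every integer $k\ge1$, we have $\Pr(L\le k^2\Lambda)\ge2^{-1/k}$ and $\Pr(L<\Lambda/k^2)\le2^{-k}$.
\end{lemma}
\begin{proof}
Take $k$ independent labelings $U^{(i)}$. Then $U_e=1-(1-\min_iU_e^{(i)})^k$ is again a uniform labeling, and $U_e\le kU_e^{(i)}$ for each $i$. So $L\le\lambda$ for $U$ implies $L\le k^2\lambda$ for every $U^{(i)}$. Hence $\Pr(L\le\lambda)\le\Pr(L\le k^2\lambda)^k$, and both claims follow.
\end{proof}

Given an integer $J\ge0$, {\em budgets} will be vectors indexed by $0,\ldots,J$. For $-1\le k\le J$, let $v(k)$ have ones in coordinates $0,\ldots,k$ and zeros elsewhere, so that $v(-1)=0$. Put
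\[
h^*(e)=\min\{J,\lfloor\log_2(1/U_e)\rfloor\}.
\]
The $j$th coordinate of $\sum_{e\in T}v(h^*(e))$ is then $|T\cap X_{2^{-j}}|$.

We perturb budgets by a vector $\xi$ of independent exponential variables, where $\xi_j$ has mean $2^{J-j}$. If $m_J\ge1$ and $m_j\ge4^{J-j}m_J$ for all $j$, then
\begin{equation}\label{noise}
\Pr(\xi\not\le m/2)\le\sum_{i\ge0}\exp(-2^im_J/2)\le C\ee^{-m_J/2}.
\end{equation}

\begin{lemma}\label{smooth}
Let $F:\mathbb Z^{J+1}\to[0,1]$ be nondecreasing, and let $f(x)=\E F(\lfloor x-\xi\rfloor)$. Then $f$ is continuous and nondecreasing. If $x$ has no integer coordinate, then $f$ is smooth near $x$ and
\[
f(x)-f(x-3v(k))\le3\ee^6\sum_{j\le k}\partial_jf(x)\qquad(0\le k\le J).
\]
\end{lemma}
\begin{proof}
Continuity holds because $\xi$ has a density. On each open unit cube of the integer lattice, $f$ is a polynomial in the quantities $\exp(-2^{j-J}x_j)$. Let $z=3v(k)$. For $0\le s\le1$, the density of $\xi+sz$ is at most $\exp(3\sum_j2^{j-J})\le\ee^6$ times that of $\xi$. Since $F$ is nondecreasing, for every positive integer $M$ we get
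\[
f(x-sz+z/M)-f(x-sz)\le\ee^6\big(f(x+z/M)-f(x)\big).
\]
Sum over $s=1/M,2/M,\ldots,1$ and let $M\to\infty$.
\end{proof}

The last lemma is the fragmentation step of Park and Pham~\cite{PP}. We include their short argument. Let $\cov_p(\cH)$ be the minimum of $\sum_{S\in\cG}p^{|S|}$ over the covers $\cG$ of a family $\cH$.

\begin{lemma}\label{frag}
Let the members of $\cH\subseteq2^Y$ have size at most $s$. Let $W$ contain each element of $Y$ independently with probability $\theta$, where $2^{16}p\le\theta<1$. Put $\cH'=\{H\setminus W:\ H\in\cH,\ |H\setminus W|\le s/8\}$. With probability at least $1-2^{-s/2}$,
\[
\cov_p(\cH')\ge\cov_p(\cH)-2^{-s/2}.
\]
\end{lemma}
\begin{proof}
Let $\cU$ consist of those minimal members of $\{H\setminus W:H\in\cH\}$ that have size more than $s/8$. Any cover of $\cH'$, together with $\cU$, covers $\cH$. For $T\in\cU$ put $B=W\cup T$. The outcome $W$ is at most $\theta^{-|T|}$ times as likely as the outcome $B$. Fix a member $H_B\subseteq B$ of $\cH$ that depends only on $B$. Minimality gives $T=H_B\setminus W$, so each $B$ arises from at most $2^s$ pairs $(W,T)$. Therefore $\E\sum_{T\in\cU}p^{|T|}\le2^s(2^{-16})^{s/8}=2^{-s}$, and Markov's inequality finishes the proof.
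\end{proof}

\section{Labels and colors}\label{sec:labels}
\subsection{From labels to colors}
We prove a statement that serves for both Theorem~\ref{th2} and Theorem~\ref{th3}. It says that it is enough to find a member that is rainbow apart from a set $T$ with few small labels.

Fix $0<\e\le1/2$ and put $q'=\lfloor(1-\e)q\rfloor$. Let $W\subseteq X\times[q']$ contain each pair with probability $1/(4q)$, independently of the other pairs and of the labels. Given a budget $m$, let $\alpha$ be the probability that there are $T\subseteq A\in\cF$ such that
\begin{enumerate}[{\bf P1}]
\item $W$ contains the graph of an injection from $A\setminus T$ to $[q']$;
\item $|T\cap X_{2^{-j}}|\le m_j/6$ for $0\le j\le J$.
\end{enumerate}

\begin{lemma}\label{complete}
There is an absolute constant $c_0>0$ with the following property. Suppose that all members of $\cF$ have size at most $q'$. Let $m_j=m_0b^{-j}$, where $b\in\{4,8\}$, $m_J\ge1$ and $m_0\le c_0\e^2q$. Then
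\[
R_q\ge\alpha-C(\ee^{-m_J/2}+\beta),\qquad\text{where}\quad\beta=\frac{4^Jm_J^2}{\e^2q}.
\]
\end{lemma}
\begin{proof}
We may assume that $\beta\le1$.

\medskip\noindent{\bf The interpolation.}
Let $t\in[0,1]$. Each element $e$ has its label and a uniform color $\chi(e)\in[q]$. It has a {\em level} $h(e)$, equal to $h^*(e)$ with probability $1/16$ and to $-1$ otherwise. It also has a {\em type}, which is {\em plain} with probability $t$, and {\em wild} or {\em free} with probability $(1-t)/2$ each. Each color $a$ has a level $h(a)\in\{-1,\ldots,J\}$, with $\Pr(h(a)\ge j)=\e2^{-j}/16$ for $0\le j\le J$. All of these random choices, and $\xi$, are independent.

Given $x\in\mathbb R^{J+1}$, a {\em solution} is a pair $(A,T)$ with $T\subseteq A\in\cF$ such that $T$ has no plain element, $A\setminus T$ has no wild element, $A\setminus T$ is rainbow, and
\begin{equation}\label{load}
\sum_{e\in A\setminus T}\big(v(h(e))+v(h(\chi(e)))\big)+3\sum_{e\in T}v(h^*(e))\le x-\xi.
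\end{equation}
The left side of~\eqref{load} is the {\em load}. The colors {\em used} by the pair are those on $A\setminus T$.

Let $\cT$ be the event that, for each $j\ge0$, at most $\e q2^{-j}/8$ colors have level at least $j$. Since $\e q2^{-J}\ge\sqrt{q/\beta}$, Chernoff's bound gives
\begin{equation}\label{typ}
\Pr(\neg\cT)\le\sum_{j=0}^J\exp(-\e q2^{-j}/48)\le C\beta/q.
\end{equation}
Let $f(t,x)$ be the probability that $\cT$ holds and a solution exists. This is a polynomial in $t$, and Lemma~\ref{smooth} applies to it as a function of $x$. We follow it along $x=(1+t)m$. At $t=1$ every element is plain, so $R_q\ge f(1,2m)$.

Now consider $t=0$. Condition on color levels satisfying $\cT$, and identify $[q']$ with a set of colors of level $-1$. An element is free, has level $-1$ and has a given color with probability $15/(32q)\ge1/(4q)$, independently of its label. In that case we say that the color is {\em offered} to it. Following McDiarmid~\cite{McD}, replace the pairs of $W$ by these offers, one element at a time. If the existence of a pair satisfying {\bf P1} and {\bf P2} depends on the current element, and exactly $i$ colors would serve for it, then the conditional probability of success changes from $1-(1-1/(4q))^i$ to at least $i/(4q)$. So it does not decrease. A pair satisfying {\bf P1} and {\bf P2} with the offers has load at most $m/2$. By~\eqref{noise} and~\eqref{typ},
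\begin{equation}\label{start}
f(0,m)\ge\alpha-C(\ee^{-m_J/2}+\beta).
\end{equation}

\medskip\noindent{\bf The effect of one element.}
Fix $e$, and condition on everything except the label, color, level and type of $e$. Call $e$ {\em essential} if no solution has $e\notin A$. For a vector $z$, let $\cS_e(z)$ be the set of pairs $(A,T)$ with $e\in A\in\cF$ and $T\subseteq A\setminus\{e\}$ that satisfy the conditions for a solution on $A\setminus\{e\}$, with load at most $x-\xi-z$. These notions are determined by the conditioning.

Let $p_e$ and $p_e'$ be the conditional probabilities that a solution exists when $e$ is plain and when it is not plain, respectively. Then
\[
-\partial_tf=\sum_e\E\big[\one_\cT(p_e'-p_e)\big].
\]
If $e$ is not essential, then $p_e=p_e'=1$. If it is essential and $\cS_e(3v(0))=\emptyset$, then $p_e'=p_e/2$. The remaining cases are the events $\cE_{e,k}$, for $0\le k\le J$, that $\cT$ holds, $e$ is essential, and $k$ is the largest index with $\cS_e(3v(k))\ne\emptyset$.

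Given $e$ and $k$, call a color {\em blocked} if its level is at most $k$ and every pair in $\cS_e(2v(k))$ uses it. Let $B_{e,k}$ be the number of blocked colors. On $\cE_{e,k}$, a plain $e$ gives a solution unless $h(e)>k$, or $h(\chi(e))>k$, or $\chi(e)$ is blocked. The first two events are impossible if $k=J$, and have total probability at most $2^{-k-2}$ if $k<J$. In the latter case $1-p_e'\ge2^{-k-2}$, because there is no solution when $e$ is wild and $h^*(e)>k$. In both cases $p_e'-p_e\le B_{e,k}/q$. Hence
\begin{equation}\label{der}
-\partial_tf\le\frac1q\sum_{k=0}^J\sum_e\E\big[B_{e,k}\one_{\cE_{e,k}}\big].
\end{equation}

\medskip\noindent{\bf Counting blocked colors.}
Let $\cE'_{e,k}$ be the event that at most $\e q/2$ colors have nonnegative level, $e$ is essential, $\cS_e(2v(k))\ne\emptyset$ and, if $k<J$, $\cS_e(3v(k+1))=\emptyset$.

Suppose that $\cE_{e,k}$ holds and $a$ is blocked, and raise $h(a)$ to $k$. Each load increases by between $0$ and $v(k)$. So $\cE'_{e,k}$ now holds, and $a$ is still blocked. (Here $\e q/8+1\le\e q/2$, since $c_0$ is small and $m_0\ge1$.) The level $h(a)$ is independent of everything else, and equals $k$ with probability at least $\e2^{-k}/32$. Therefore
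\[
\Pr(\cE_{e,k},\ a\text{ blocked})\le\frac{32\cdot2^k}{\e}\,\Pr(\cE'_{e,k},\ a\text{ blocked},\ h(a)=k).
\]
On $\cE'_{e,k}$ there are at most $x_k\le2m_k$ blocked colors of level $k$, since they all contribute to the load of one pair. Summing over $a$ gives
\begin{equation}\label{col}
\E\big[B_{e,k}\one_{\cE_{e,k}}\big]\le\frac{C2^km_k}{\e}\Pr(\cE'_{e,k}).
\end{equation}

\medskip\noindent{\bf Counting essential elements.}
On $\cE'_{e,k}$, fix a pair in $\cS_e(2v(k))$. At least $\e q/2$ colors have level $-1$ and are not used by it. With conditional probability at least $\e2^{-k}/128$, the element $e$ has one of these colors, is not wild, and has $h(e)=h^*(e)=k$. A solution then exists. If $k<J$, no solution remains when $x$ is replaced by $x-3v(k+1)$.

When a solution exists, at most $2m_k$ essential elements have $h=h^*=k$, since they all contribute to its load. Hence
\begin{equation}\label{elt}
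\sum_e\Pr(\cE'_{e,k})\le\frac{C2^km_k}{\e}\,\pi_k,
\end{equation}
where $\pi_J=1$ and, for $k<J$, $\pi_k$ is the probability that there is a solution for $x$ but none for $x-3v(k+1)$. By Lemma~\ref{smooth}, for all but finitely many $t$,
\[
\pi_k\le\Pr(\neg\cT)+3\ee^6\sum_{j\le k+1}\partial_jf\qquad(k<J).
\]
Note that $4^km_k^2\le m_0m_k$, and that $\sum_{k\ge j-1}m_k\le16m_j$. Combining~\eqref{typ} and \eqref{der}--\eqref{elt}, we get
\[
-\partial_tf\le\frac{C}{\e^2q}\sum_{k=0}^J4^km_k^2\pi_k\le\frac{Cm_0}{\e^2q}\sum_{j=0}^Jm_j\partial_jf+C\beta.
\]
For small $c_0$, this says that $\frac{d}{dt}f(t,(1+t)m)\ge-C\beta$. Integrate and use~\eqref{start}.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{th2}]
By Lemma~\ref{tight}, there is $k=k(\eta)$ such that $\lambda=k^2\Lambda$ satisfies $\Pr(L\le\lambda)\ge1-\eta/2$. Discard the members of size more than $\lambda$, which does not affect this event. Take $\e=1/2$, choose $J$ with $4^J\le\lambda<4^{J+1}$, and put $m_j=M\lambda4^{-j}$, where $M\ge6$. The choice $T=A$ shows that $\alpha\ge1-\eta/2$. Also $m_J\ge M$ and $\beta\le64M^2\lambda/q$. Lemma~\ref{complete} gives $R_q\ge1-\eta$ if first $M$ and then $q/\lambda$ are large enough in terms of $\eta$.
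\end{proof}

\subsection{From colors to labels}
\begin{proof}[Proof of the second assertion of Theorem~\ref{th2}]
Suppose that $R_q>\eta$. We must bound $\Lambda/q$ in terms of $\eta$. Discard the members of size more than $q$. This preserves $R_q$ and does not decrease $\Lambda$. Choose $J$ with $4^J\le q<4^{J+1}$, and put $m_j=Mq4^{-j}$ with $M=M(\eta)$ large.

For $t\in[0,1]$, let each element be {\em neutral} with probability $1/2$, {\em marked} with probability $t/4$, and {\em colored} with a uniform color otherwise. A solution is now a member $A$ whose colored elements have distinct colors and whose marked elements satisfy $\sum v(h^*(e))\le x-\xi$. Let $f(t,x)$ be the probability that a solution exists. By~\eqref{noise}, $f(0,m)\ge\eta/2$.

If a solution exists, let $B$ be the number of neutral elements that lie in every solution, and let $\phi$ be the fraction of colors that appear in every solution. Let $k\ge-1$ be the largest index for which there is a solution with $x-v(k)$ in place of $x$. Put $\gamma=2^{-k-1}$ if $k<J$, and $\gamma=0$ if $k=J$. If there is no solution, put $B=\phi=\gamma=0$.

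Changing the status of a neutral element creates no solution, and can destroy all solutions only if the element is counted by $B$. Coloring such an element does so with probability $\phi$, and marking it does so with probability $\gamma$. Thus
\[
\partial_tf=\tfrac12\,\E[B(\phi-\gamma)].
\]
Let $e,e'$ be distinct elements counted by $B$, and color $e'$. With probability $1-\phi$ a solution remains, and then both elements still lie in every solution. When a solution exists, at most $q\phi$ colored elements lie in every solution. An element is at least half as likely to be colored as to be neutral, so summing over $e,e'$ gives
\[
\tfrac12\,\E[B(B-1)(1-\phi)]\le q\,\E[B\phi].
\]
As $B\le q$, it follows that $\E[B(B-1)]\le3q\,\E[B\phi]$. Next, either $\gamma=0$ or $\gamma\ge1/q$, so
\[
B\gamma-\frac{B(B-1)}{3q}\le\gamma+\frac34q\gamma^2\le2q\gamma^2.
\]
By Lemma~\ref{smooth}, we conclude that
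\[
-\partial_tf\le q\,\E\gamma^2\le q\sum_{j=0}^J4^{-j}\big(f(t,x)-f(t,x-v(j))\big)\le Cq\sum_{j=0}^J4^{-j}\partial_jf.
\]
So $f(t,(1+t)m)$ is nondecreasing when $M$ is large, and $f(1,2m)\ge\eta/2$.

At $t=1$, the sets of marked elements with $h^*\ge j$ have the same joint distribution as the sets $X_{2^{-j-2}}$. Hence, with probability at least $\eta/2$, some member $A$ has $|A\cap X_{2^{-j-2}}|\le2Mq4^{-j}$ for $0\le j\le J$. Choose $A$ as a function of these sets. It has at most $8M$ elements in $X_{2^{-J-2}}$, and their labels are conditionally uniform on $[0,2^{-J-2}]$. With conditional probability at least $1/2$, these labels all exceed $2^{-J-2}/(16M)$. Since $|A|\le q$, we obtain $\Pr(L\le CM^3q)\ge\eta/4$. Lemma~\ref{tight} now bounds $\Lambda/q$ in terms of $\eta$.
\end{proof}

\section{Cover construction}\label{sec:cover}
We now prove Theorem~\ref{th1}. Put $N=|X|$, $\ell=\log(4N)$ and $q=q_E(\cF)+1$. Members of size more than $q$ can be added to a cover at no cost, so we discard them. The remaining family, which we still call $\cF$, satisfies
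\begin{equation}\label{nocover}
\sum_{S\in\cG}\rho_q(|S|)>1/2\qquad\text{for every cover $\cG$ of $\cF$}.
\end{equation}
In particular it is nonempty, and $\Lambda$ has not decreased. By Theorem~\ref{th2}, it is enough to obtain a contradiction from
\begin{equation}\label{big}
\Lambda>C_3\,q\ell^9.
\end{equation}
Here $C_1,C_2,C_3$ are large absolute constants, chosen in that order. Note that $\Lambda\le4N^3$, because with probability at least $1/2$ every label exceeds $1/(2N)$.

\subsection{Weights and gradients}
For a finite set $D\subseteq X\times[0,1]$, define
\[
\varphi(D)=\min\Big\{\Lambda,\ \min_{A\in\cF}\ \sup_{0<\delta\le1}\frac{|D\cap(A\times[0,\delta])|}{\delta^2}\Big\}.
\]
For a {\em weight} $w\in[0,\infty)^X$, let $D^w$ be the Poisson process with rate $w_e$ on $\{e\}\times[0,1]$, and put $\Phi(w)=\E\varphi(D^w)$. Write $\one=\one_X$. Then
\begin{equation}\label{ends}
\Phi(\one)\ge\Lambda/8,\qquad\text{and}\qquad\Phi(w)=0\ \text{ if $w$ vanishes on a member of $\cF$}.
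\end{equation}
To see the first claim, let the first point of $e$ be at time $-\log(1-U_e)$, which is at most $2U_e$ if $U_e\le1/2$. With probability at least $1/2$ we have $L\ge\Lambda$. Every member $A$ then has $|A\cap X_\delta|\ge\Lambda\delta^2$ for some $\delta>0$, and $\delta\le1/2$ because $|A|\le q<\Lambda/4$. This gives $\varphi(D^{\one})\ge\Lambda/4$.

Adding a point $(e,t)$ increases $\varphi$ by between $0$ and $\psi(t)=\min\{\Lambda,t^{-2}\}$. We have
\begin{equation}\label{psi}
\Psi:=\int_0^1\psi(t)\,dt\le2\sqrt\Lambda,\qquad\int_0^1t\psi(t)\,dt\le C\ell.
\end{equation}
Write $D_{<t}$ and $D_{>t}$ for the parts of $D$ before and after time $t$. Let $P_w$ be the law of $(t,D^w_{<t})$, where $t$ has density $\psi/\Psi$ and is independent of $D^w$. On such pairs define the {\em gradient} $g^w(t,D)\in[0,1]^X$ by
\[
g^w_e(t,D)=\frac{1}{\psi(t)}\,\E\big[\varphi(D\cup\{(e,t)\}\cup D^w_{>t})-\varphi(D\cup D^w_{>t})\big].
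\]
Let $u$ be another weight. The function $t\mapsto\E\varphi(D^u_{<t}\cup D^w_{>t})$, with the two processes independent, runs from $\Phi(w)$ to $\Phi(u)$. Conditioning on the points outside a short time interval shows that its derivative is $\psi(t)\,\E\ip{g^w(t,D^u_{<t})}{u-w}$. Therefore
\begin{equation}\label{grad}
\Phi(w)-\Phi(u)=\Psi\,\E_{P_u}\ip{g^w}{w-u}.
\end{equation}

For each $w$ define a random set $S$ as follows. Choose $p$ uniformly from the powers of two in $[1/(4N),1]$, of which there are at most $2\ell$. Average $g^w$ over $\lceil100\ell/p\rceil$ independent samples from $P_w$. Let $S$ be the set of elements $e$ with $w_e=1$ at which the average is at least $p/2$.

We fix, once and for all, a list $S^w_1,S^w_2,\ldots$ of possible values of $S$ with the following property.
\begin{quote}
$(*)$ If $A\subseteq X$, $a\in[N]$ and $\pi=\Pr(S\subseteq A,\ |S|\ge a)>0$, then some $k\le3N/\pi$ has $S^w_k\subseteq A$ and $|S^w_k|\ge a$.
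\end{quote}
Such a list exists, since independent copies of $S$ fail $(*)$ with probability at most $N2^N\ee^{-2N}<1$.

\subsection{Hits and repairs}
Fix $A\in\cF$. A weight $w$ is {\em admissible} if $w_e\in\{0,1\}$ for $e\in A$ and $w_e\ge1$ for $e\notin A$. Write $A_w=\{e\in A:w_e=1\}$. An {\em $\e$-hit} of $w$ is an index $k$ such that
\[
S^w_k\subseteq A\qquad\text{and}\qquad\log(4Nk)\le C_1\e\ell^2|S^w_k|.
\]
So a hit is a short description of a nonempty subset of $A_w$. We show that, when there is no hit, weight removed from $A$ can be made up on a few elements outside $A$.

\begin{lemma}\label{repair}
Let $0<\e\le1$, and let $w$ be admissible with no $\e$-hit. For every $I\subseteq A_w$ there is a nonnegative integer vector $y_I$, supported on $X\setminus A$, such that $\|y_I\|_1\le33\e\ell|I|$ and
\[
\log\E_{P_w}\exp\ip{g^w}{\e\one_I-y_I}\le\ell.
\]
\end{lemma}
\begin{proof}
Put $V(y)=\log\E_{P_w}\exp\ip{g^w}{\e\one_I-y}$. Since $V(0)\le\e|I|$, we may assume that $\e|I|>\ell$. We build $y$ greedily, starting from $0$.

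Suppose that $V(y)>\ell$. Let $Q$ have density $\exp(\ip{g^w}{\e\one_I-y}-V(y))$ with respect to $P_w$. Let $\bar g=\E_Q\,g^w$, and let $\gamma$ be the average of $\bar g_e$ over $e\in I$. Then
\begin{equation}\label{tilt}
\KL(Q\|P_w)+V(y)=\ip{\bar g}{\e\one_I-y}\le\e\gamma|I|.
\end{equation}
In particular $\e\gamma|I|>\ell$ and $\gamma\ge1/N$. We claim that $\bar g_e\ge\gamma/16$ for some $e\notin A$.

Suppose not. The elements of $I$ with $\bar g_e\ge\gamma/2$ contribute at least $\gamma|I|/2$ to $\sum_{e\in I}\bar g_e$. Grouping them by powers of two, we find a power of two $p\in[\gamma/4,1]$ for which $a=|\{e\in I:\bar g_e\ge p\}|$ satisfies
\begin{equation}\label{level}
pa\ge\gamma|I|/(8\ell).
\end{equation}
Every $e\notin A$ has $\bar g_e\le p/4$. Form $S$ with this $p$, but draw the $M=\lceil100\ell/p\rceil$ samples from $Q$. By Chernoff's bound, $S\subseteq A$ and $|S|\ge a$ with probability at least $1-N\ee^{-Mp/12}\ge1/2$. By~\eqref{tilt} and~\eqref{level}, the relative entropy of the $M$ samples is
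\[
M\KL(Q\|P_w)\le M\e\gamma|I|\le C\e\ell^2a.
\]
So~\eqref{transfer} shows that $\pi\ge(2\ell)^{-1}\exp(-C\e\ell^2a-2)$ in $(*)$. Also $\e\ell^2a\ge\ell^2/8$, by~\eqref{level}. The index given by $(*)$ therefore satisfies $\log(4Nk)\le C\e\ell^2a$. It is an $\e$-hit if $C_1$ is large, and this contradiction proves the claim.

Add $1$ to $y_e$, where $e$ is given by the claim. This changes $V$ by
\[
\log\E_Q\exp(-g^w_e)\le-\frac{\bar g_e}{2}\le-\frac{\gamma}{32}\le-\frac{V(y)}{32\e|I|}.
\]
As $V(0)\le N$, we reach $V\le\ell$ within $\lceil32\e\ell|I|\rceil\le33\e\ell|I|$ steps.
\end{proof}

We need to repair a growing set without withdrawing earlier repairs. For this we use the binary counter device of Bentley and Saxe~\cite{BS}. With $w$ and $\e$ as in Lemma~\ref{repair}, fix $y_I$ for every $I\subseteq A_w$. Let $Z=(z_1,\ldots,z_s)$ be a sequence of distinct elements of $A_w$. Its {\em blocks} are the sets $\{z_{i2^j+1},\ldots,z_{(i+1)2^j}\}$ with $i,j\ge0$ and $(i+1)2^j\le s$. Define the admissible weight
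\[
w[Z]=w-\one_Z+\frac1\e\sum_{\text{blocks }I}y_I.
\]
Extending $Z$ only adds terms to this sum. Each element lies in at most $2\ell$ blocks, so
\begin{equation}\label{mass}
\sum_{\text{blocks }I}\|y_I\|_1\le66\e\ell^2|Z|.
\end{equation}

\begin{lemma}\label{loss}
$\Phi(w)-\Phi(w[Z])\le C\e^{-1}\ell^5\big(|Z|+\sqrt\Lambda\big)$.
\end{lemma}
\begin{proof}
Put $u=w[Z]$. The set $Z$ is a disjoint union of at most $2\ell$ blocks. Since $g^w\ge0$, H\"older's inequality and Lemma~\ref{repair} give
\[
\log\E_{P_w}\exp\Big(\frac{\e}{2\ell}\ip{g^w}{w-u}\Big)\le\ell.
\]
The relative entropy of $D^u_{<t}$ with respect to $D^w_{<t}$ is $tH$, where
\[
H=\sum_{e:\,w_e>0}\Big(u_e\log\frac{u_e}{w_e}-u_e+w_e\Big)\le|Z|+\sum_{e\notin A}(u_e-w_e)\log(1+u_e-w_e)\le C\ell^3|Z|.
\]
Here we used $w_e\ge1$ for $e\notin A$, and then~\eqref{mass}. By~\eqref{psi}, $\Psi\KL(P_u\|P_w)\le C\ell^4|Z|$. Now~\eqref{grad} and~\eqref{DV} give
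\[
\Phi(w)-\Phi(u)\le\frac{2\ell}{\e}\,\Psi\,\big(\KL(P_u\|P_w)+\ell\big)\le\frac{C}{\e}\big(\ell^5|Z|+\ell^2\sqrt\Lambda\big).\qedhere
\]
\end{proof}

\subsection{The procedure and its record}
For $i\ge0$ put
\[
s_i=\frac{2^i\sqrt\Lambda}{32},\qquad\e_i=\frac{s_i}{C_2\,q\ell^3},
\]
and let $r$ be the least index with $s_r>q$. We start from $w_0=\one$. For this weight we make no repairs, and define $w_0[Z]=\one-\one_Z$. By~\eqref{psi} and~\eqref{grad},
\begin{equation}\label{first}
\Phi(w_0)-\Phi(w_0[Z])\le2\sqrt\Lambda\,|Z|\le\Lambda/16\qquad\text{if }|Z|\le s_0.
\end{equation}
If $r=0$, then the choice $Z=A$ contradicts~\eqref{ends}. So $r\ge1$ and $s_r\le2q$. It follows that $\e_i\le1$ for $i\le r$, and that $r\le C\ell$, since $q<\Lambda\le4N^3$.

\paragraph{Procedure {\tt Cover}:}
The input is $A\in\cF$, and there are rounds $i=0,\ldots,r-1$. Round $i$ begins with an admissible weight $w_i$ and an empty sequence $Z$. For $i\ge1$, the weight $w_i$ has no $\e_i$-hit, and $w_i[Z]$ is defined using $\e=\e_i$. Repeat the following steps.
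\begin{enumerate}[(1)]
\item If $w_i[Z]$ has no $\e_{i+1}$-hit, put $w_{i+1}=w_i[Z]$ and end the round.
\item Otherwise take such a hit $k$, and append the elements of $S_k^{w_i[Z]}$ to $Z$ in a fixed order.
\item If $|Z|\ge s_i$, output $Z$ and stop.
\end{enumerate}
Each hit adds new elements of $A$, so the procedure terminates.

\begin{lemma}\label{output}
For every $A\in\cF$, the procedure outputs a subset of $A$.
\end{lemma}
\begin{proof}
Otherwise every round $i$ ends with $|Z|<s_i$, and $w_r$ has no $\e_r$-hit. Let $Z$ list all of $A_{w_r}$. Then $|Z|\le q<s_r$, and $w_r[Z]$ vanishes on $A$. By~\eqref{ends}, \eqref{first} and Lemma~\ref{loss},
\[
\frac\Lambda8\le\Phi(w_0)-\Phi(w_r[Z])\le\frac{\Lambda}{16}+\sum_{i=1}^r\frac{C\ell^5s_i}{\e_i}\le\frac{\Lambda}{16}+CC_2\,q\ell^9.
\]
This contradicts~\eqref{big} when $C_3$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
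By Lemma~\ref{output}, the outputs form a cover $\cG$ of $\cF$. We record a run by writing down, in order, each hit $k$, the elements of the new vectors $y_I$ after each hit (with multiplicity), the end of each round, and the final stop. The lists $S^w_k$ do not depend on $A$. So the record determines all the successive weights, and hence the output, without knowledge of $A$.

Encode the records by a prefix-free binary code that spends $O(\log(4Nk))$ bits on a hit $k$, $O(\ell)$ bits on an element, and $O(1)$ bits on any other symbol. There are at most $C\ell$ other symbols, so their total cost is at most a constant times $\log(4Nk)$ for any one hit $k$. Suppose that $Z$ is output in round $i$. The sequences of the earlier rounds are shorter than $Z$. By~\eqref{mass} and the definition of a hit, the length $b$ of the codeword satisfies
\[
1\le b\le CC_1\ell^3|Z|\sum_{j=0}^{i}\e_{j+1}\le4CC_1\ell^3\e_i|Z|\le\frac{|Z|^2}{8q},
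\]
since $s_i\le|Z|$ and $C_2$ is large. In particular $|Z|\ge2$, and so
\[
\rho_q(|Z|)\le\exp\big(-|Z|^2/(4q)\big)\le\ee^{-2b}\le2^{-b-1}.
\]
Kraft's inequality gives $\sum_{Z\in\cG}\rho_q(|Z|)\le1/2$, contrary to~\eqref{nocover}. Hence~\eqref{big} is false, and the theorem follows.
\end{proof}

\section{Spread families}\label{sec:spread}
\subsection{Few spare colors}
\begin{proof}[Proof of Theorem~\ref{th3}]
By the theorem of Han and Yuan stated in the introduction, we may assume that $\kappa\le C\log n$. Take $X_0=\emptyset$ if no exceptional set is given. Put $i_0=\lfloor c_1\kappa\rfloor$, where the absolute constant $c_1\le2^{-21}$ is small enough that $8^{i_0}\le\sqrt n$. Let $c=c_1/2$ and $\e=\ee^{-c\kappa}/4$. For large $n$ we have $\e n\ge1$, and so $q'=\lfloor(1-\e)q\rfloor\ge\max\{n,q/2\}$. Put $s=8^{-i_0}n\ge\sqrt n$, let $J$ be the largest integer with $8^{-J}s\ge n^{1/20}$, and put $m_j=12\cdot8^{-j}s$.

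We first show that $\alpha=1-o(1)$ in Lemma~\ref{complete}. Let $\cH$ consist of the graphs of all injections $A\setminus X_0\to[q']$ with $A\in\cF$. Take $A$ as in~\eqref{spread}, and then a uniform injection. Its graph contains $k$ given pairs with probability at most $p^k$, where $p=\ee/(\kappa q')$, because $q'(q'-1)\cdots(q'-k+1)\ge(q'/\ee)^k$ for $k\le q'$. Hence $\cov_p(\cH)\ge1$. (This lifting is from~\cite{BFM,HY}.)

Since $2^{16}pi_0\le1/(4q)$, we may assume that $W$ contains $i_0$ independent random sets of density $2^{16}p$. Apply Lemma~\ref{frag} with each of them in turn. The resulting sets have size at most $s$, and we project them to $X$. A $k$-subset of $X$ has $(q')^k$ lifts to $X\times[q']$. So the value of $\cov_{\ee/\kappa}$ after projection is at least the value of $\cov_p$ before it.

Write $X_{2^{-j}}=X\setminus(W_1\cup\cdots\cup W_j)$, where the $W_j$ are independent and have density $1/2$. For $\kappa_0\ge2^{17}\ee$, we can apply Lemma~\ref{frag} with $W_1,\ldots,W_J$ in turn. There are $O(\log n)$ applications in all, and each has size parameter at least $n^{1/20}$. So a.a.s.\ the final family has positive cover cost, and is therefore nonempty.

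Tracing one of its members back, we find $A\in\cF$ and $T'\subseteq A\setminus X_0$ such that $W$ contains the graph of an injection on $A\setminus(X_0\cup T')$, and $|T'\cap X_{2^{-j}}|\le8^{-j}s$ for $0\le j\le J$. Then $T=T'\cup(A\cap X_0)$ satisfies {\bf P1} and {\bf P2}. Thus $\alpha=1-o(1)$.

Finally, $m_0=12\cdot8^{-i_0}n\le c_0\e^2q$ if $\kappa_0$ is large. Also $m_J=\Theta(n^{1/20})$ and $2^J\ge n^{3/20}/2$, so
\[
\beta\le c_04^Jm_J^2/m_0=c_02^{-J}m_J=O(n^{-1/10}).
\]
Lemma~\ref{complete} gives $R_q=1-o(1)$.
\end{proof}

\subsection{Random geometric graphs}
\begin{proof}[Proof of Corollary~\ref{cor}]
We use the following uncolored facts from~\cite{BBPP}, which are collected in~\cite[Section~2]{FP}. There are constants $\sigma>0$ and $\Delta$, a partition of the cube into cells, and a graph on the cells of maximum degree at most $\Delta$, such that the following hold a.a.s.
\begin{enumerate}[{\bf G1}]
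\item Points in the same cell or in adjacent cells are adjacent in $G$.
\item There is a connected set of {\em good} cells, each containing at least $\sigma\log n$ points.
\item There are vertex-disjoint paths, with at most $n^{1/20}$ vertices in total, that cover all points whose cells are neither good nor adjacent to a good cell. They use at most two points of any good cell. Each path has its own good cell, which is adjacent to the cells containing its ends.
\end{enumerate}
Fix such a $G$. Let $X_0$ be the set of edges of the paths, and remove their vertices from the cells. Let $n_K$ be the number of points left in a cell $K$, and call $K$ {\em large} if $n_K\ge\sigma\log n/(4\Delta)$. The large cells form a connected set.

Walk around a spanning tree of the large cells, visiting each cell at most $\Delta$ times. Prolong one visit to each cell, so as to obtain a cyclic sequence of {\em slots} in which $K$ occurs $n_K$ times. Insert each path, and each remaining point of a cell that is not large, between two consecutive slots of an adjacent good cell. We can use a different gap for each insertion, since a good cell receives at most $\sigma\log n/4+1$ of them. Filling the slots of each large cell with its points in uniformly random order gives a random Hamilton cycle of $G$.

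Suppose that an edge set $S$, disjoint from $X_0$, lies in one of these cycles. It contains a matching $u_1v_1,\ldots,u_kv_k$ with $k\ge|S|/3$, in which every $v_i$ fills a slot. At most $2\Delta$ edges of the cycle join a large cell $K$ to other large cells, so at most $n_K/2+\Delta$ of the $u_i$ fill slots of $K$. Expose the positions of all the $u_i$. Each $v_i$ must then occupy one of at most two slots, and every large cell still has $\Omega(\log n)$ empty slots. So the cycle contains $S$ with probability at most $(O(1/\log n))^k$. Theorem~\ref{th3} now applies with $\kappa=\Omega(\log^{1/3}n)$.
\end{proof}

\end{document}
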